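\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\im}{\operatorname{Im}}

\title[Singular spectrum on regular trees]{Optimal bounds for the singular spectrum of Schr\"odinger operators on regular trees with Coulomb decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study Schr\"odinger operators $H=\Delta+V$ on a regular tree. The adjacency operator $\Delta$ is normalized to have spectrum $[-2,2]$, and $V$ is real, not necessarily radial, with
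$$a=\limsup_{|x|\to\infty}|x|\,|V(x)|<\infty .$$
We prove that the singular continuous spectrum lies in $\{E\in[-2,2]:E^2\geq 4-16a^2/\pi^2\}$, and that for every $a>0$ it can fill this set. Thus Kiselev's theorem on Coulomb decay fails on trees, and we find exactly where it fails. We also determine which sets of energies can be embedded as eigenvalues.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $b\geq2$. Let $\T$ be a rooted tree in which the root $o$ has $b$ or $b+1$ children and every other vertex has $b$ children. Consider the operator on $\ell^2(\T)$ given by
\begin{align}
(Hu)(x)=(\Delta+V)u(x)=\frac1{\sqrt b}\sum_{y\sim x}u(y)+V(x)u(x),
\end{align}
where $V$ is real. The spectrum of $\Delta$ is $[-2,2]$ and is purely absolutely continuous. Write $|x|$ for the distance from $x$ to $o$. We are interested in potentials for which
\begin{align}
a(V):=\limsup_{|x|\to\infty}|x|\,|V(x)|\nonumber
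\end{align}
is finite, and we ask two questions about them:
\begin{description}
\item[(i)] can $H$ have singular continuous spectrum, and if so, at which energies for a given value of $a(V)$?
\item[(ii)] which subsets of $(-2,2)$ can consist of eigenvalues of $H$ for a given value of $a(V)$?
\end{description}

On the half-line both questions have a long history. For $-d^2/dx^2+V$ with $\limsup x|V(x)|=a$, von Neumann and Wigner \cite{vNW} showed that a positive eigenvalue can occur, and Kato \cite{Kato} bounded it in terms of $a$. The best bound is $4a^2/\pi^2$, by Atkinson and Everitt \cite{AE}. Remling \cite{Remling} proved that the spectrum above this value is purely absolutely continuous. Below it there is still very little singular spectrum. Kiselev, Last and Simon \cite{KLS} showed that the positive eigenvalues are summable. Kiselev \cite{Kiselev} proved that there is no singular continuous spectrum at all, whatever the value of $a$, and that this fails for every slower rate of decay.

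On $\ell^2(\mathbb N)$ the eigenvalue threshold depends on the arithmetic of the energy. Write $E=2\cos\pi k$ with $k\in(0,1)$, and define
\begin{align}\label{defC}
\CC(E)=\frac{\sin\pi k}{A(k)},\qquad
A(k)=\begin{cases}\dfrac2\pi,&k\notin\mathbb Q,\\[8pt]
\dfrac1q\displaystyle\sum_{j=0}^{q-1}\Big|\sin\frac{(2j+1)\pi}q\Big|,&k=\dfrac pq,\ (p,q)=1.\end{cases}
\end{align}
For even $q$ one has $A(k)=2/(q\sin\frac\pi q)>2/\pi$, and for odd $q$ one has $A(k)=\frac1q\cot\frac\pi{2q}<2/\pi$. The number $\CC(E)$ is the least value of $\limsup n|V(n)|$ that can make $E$ an eigenvalue. Liu \cite{Liu} identified the threshold for irrational $k$ and for even $q$. Chu, Liu and Lyu \cite{CLL} settled odd $q$ and showed that the threshold is attained.

Much less is known on trees, unless $V$ is radial, in which case $H$ is a direct sum of half-line operators. Denisov \cite{Denisov} proved, by averaging over paths, that the absolutely continuous spectrum survives under an $\ell^2$ condition; see also \cite{Kupin,DenisovKiselev}. His theorem does not restrict the singular spectrum. Mourre theory \cite{AF,GG} excludes singular continuous spectrum when $V$ is short range or has suitably decaying differences, but it does not cover general potentials of order $1/|x|$. Singular continuous spectrum has been constructed on sparse trees, where the geometry produces it \cite{Breuer}. To the best of our knowledge, it has remained open whether Kiselev's theorem holds on a regular tree.

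Our results answer both questions. For $a\geq0$, let
\begin{align}
\mathcal P_a=\{E\in(-2,2):\CC(E)\leq a\},\qquad
\Sigma_a=\Big\{E\in[-2,2]:E^2\geq4-\frac{16a^2}{\pi^2}\Big\}.\nonumber
\end{align}
Note that $E\in(-2,2)$ lies in $\Sigma_a$ exactly when $\frac\pi2\sin\pi k\leq a$.

\begin{theorem}\label{main1}
Suppose that $a(V)\leq a<\infty$. Then the following statements hold:
\begin{enumerate}
\item[(i)] every eigenvalue of $H$ in $(-2,2)$ belongs to $\mathcal P_a$;
\item[(ii)] $\sigma_{\rm sc}(H)\subset\Sigma_a$.
\end{enumerate}
\end{theorem}

Both bounds are optimal, and a single potential attains them together.

\begin{theorem}\label{main2}
Let $a>0$ and let $S$ be any countable subset of $\mathcal P_a$. There is a potential $V$ with $a(V)\leq a$ such that every $E\in S$ is an eigenvalue of $H$, and
\begin{align}
\sigma_{\rm sc}(H)=\Sigma_a,\qquad \sigma_{\rm ac}(H)=[-2,2].\nonumber
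\end{align}
\end{theorem}

\begin{remark}
If $a(V)=0$, the spectrum in $(-2,2)$ is purely absolutely continuous. Every $a>0$ allows singular continuous spectrum, and this spectrum can fill the band if and only if $a\geq\pi/2$. The set $S$ may be dense in $\Sigma_a$, so the Kiselev--Last--Simon bound also fails on trees. The arithmetic of $k$ affects eigenvalues only: outside $\Sigma_a$ the only possible singular spectrum in $(-2,2)$ is a discrete set of eigenvalues with even denominator. We do not consider eigenvalues at $\pm2$ or the Hausdorff dimension of the singular spectrum.
\end{remark}

The proofs rest on three ingredients.

\medskip
\noindent\textbf{1. Bounds that are uniform in the potential.}
Each ray of $\T$ carries its own half-line potential, so we need transfer matrix estimates that hold for all of them at once. At rational $k$, we add a bounded function of the Pr\"ufer angle to the logarithm of the radius. This offsets any extra radial gain against the angular drift that accompanies it. The function is a primitive of the coefficient in the compensation identity of \cite{CLL}.

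\medskip
\noindent\textbf{2. Averaging over rays.}
A solution on $\T$, read along a random ray, solves the half-line equation in conditional expectation. One application of the Cauchy--Schwarz inequality then bounds both eigenfunctions and Green functions by half-line transfer matrices. This is related to the path averages of \cite{Denisov} and to the convexity method of Froese, Hasler and Spitzer \cite{FHS}.

\medskip
\noindent\textbf{3. Separation of energies at nodes.}
As in \cite{Kiselev}, we obtain a singular continuous measure by splitting eigenvalues repeatedly. On the half-line all the eigenvalues share one potential, whose size must then grow with their number. On a tree, an eigenfunction that vanishes at a vertex can be continued into any chosen group of children and set to zero in the others. We use this freedom to give each energy its own branches, so that the constant $a$ never increases.

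\subsection*{Notation}
The parent of $x\neq o$ is $x^-$. The subtree formed by $x$ and its descendants is $\T_x$, and $H_x$ is the restriction of $H$ to $\ell^2(\T_x)$. An energy is called irrational if its $k$ is irrational. The constants $C,c>0$ may change from line to line.

Section \ref{sec2} collects the half-line estimates, and Section \ref{sec3} transfers them to the tree. Theorem \ref{main1} is proved in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} construct singular continuous spectrum in one subtree, and Section \ref{sec7} completes the proof of Theorem \ref{main2}.

\section{Basic Lemmas on the Half-Line}\label{sec2}

Consider the equation
\begin{align}\label{half}
f(n+1)+f(n-1)+W(n)f(n)=Ef(n)
\end{align}
and its transfer matrices
\begin{align}
T_{m,n}=S_n\cdots S_{m+1},\qquad S_t=\begin{pmatrix}E-W(t)&-1\\1&0\end{pmatrix}.\nonumber
\end{align}
For a nonzero real solution, define the Pr\"ufer variables (see \cite{KLS}) by
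\begin{align}
R(n)e^{i\pi\theta(n)}=e^{i\pi k}f(n)-f(n-1),\qquad R(n)>0.\nonumber
\end{align}
Then $f(n)\sin\pi k=R(n)\sin\pi\theta(n)$. Moreover $R(n)$ is comparable to $|f(n)|+|f(n-1)|$, uniformly for $E$ in compact subsets of $(-2,2)$. With $w=W(n)/\sin\pi k$, equation \eqref{half} becomes
\begin{align}
R(n+1)e^{i\pi\theta(n+1)}=R(n)e^{i\pi(\theta(n)+k)}\big(1-we^{-i\pi\theta(n)}\sin\pi\theta(n)\big).\nonumber
\end{align}
For $|w|\leq1/2$ we fix $\theta(n+1)$ by the principal logarithm of the last factor. This gives
\begin{align}
\ln R(n+1)^2&=\ln R(n)^2-w\sin2\pi\theta(n)+O(w^2),\label{rad}\\
\theta(n+1)&=\theta(n)+k+\frac w\pi\sin^2\pi\theta(n)+O(w^2).\label{ang}
\end{align}

\begin{lemma}\label{block}
Let $a>0$ and $\ell\in\mathbb N$, let $I\subset(-2,2)$ be compact, and let $G$ be Lipschitz and $1$-periodic. Denote by $G_-$ and $G_+$ the minimum and maximum over $\varphi$ of $\frac1\ell\sum_{j=0}^{\ell-1}G(\varphi+jk)$. There are $C$ and $n_0$ such that
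\begin{align}
G_-\ln\frac nm-C\leq\sum_{t=m}^n\frac{G(\theta(t))}t\leq G_+\ln\frac nm+C\nonumber
\end{align}
whenever $E\in I$, $n\geq m\geq n_0$, and $|W(t)|\leq a/t$ for $m\leq t\leq n$.
\end{lemma}
\begin{proof}
Cut the sum into blocks of length $\ell$. By \eqref{ang}, $\theta(t+j)=\theta(t)+jk+O(1/t)$ for $0\leq j<\ell$. So the block starting at $t$ contributes between $\ell G_-/t$ and $\ell G_+/t$, up to $O(t^{-2})$. An incomplete last block contributes $O(1)$.
\end{proof}

Let $E_*$ be irrational and $\varepsilon>0$. By equidistribution and continuity in $k$, there are $\ell$ and a compact neighborhood $I$ of $E_*$ such that
\begin{align}\label{equi}
\Big|\frac1\ell\sum_{j=0}^{\ell-1}|\sin2\pi(\varphi+jk)|-\frac2\pi\Big|\leq\varepsilon,\qquad E\in I,\ \varphi\in\R.
\end{align}
The next lemma replaces \eqref{equi} at rational energies. For odd $q$, the identity \eqref{ident} below is equivalent to the compensation identity of \cite{CLL}.

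\begin{lemma}\label{corrector}
Let $k=p/q$ and $\varepsilon>0$. There is a smooth $\frac1q$-periodic function $\Psi$ such that $G(\theta)=\sin2\pi\theta-\frac1\pi\Psi'(\theta)\sin^2\pi\theta$ satisfies
\begin{align}
\frac1q\sum_{j=0}^{q-1}|G(\varphi+jk)|\leq A(k)+\varepsilon,\qquad\varphi\in\R.\nonumber
\end{align}
\end{lemma}
\begin{proof}
Set
\begin{align}
\Phi(\varphi,F)=\frac1q\sum_{j=0}^{q-1}\Big|\sin2\pi\Big(\varphi+\frac jq\Big)-F\sin^2\pi\Big(\varphi+\frac jq\Big)\Big|.\nonumber
\end{align}
For $0\leq\varphi<1/q$, put $\beta=\frac\pi{2q}-\pi\varphi$ and $F_0(\varphi)=2\tan\beta$. Extend $F_0$ with period $1/q$. It is bounded and has mean zero.

Let $\omega_j=\frac{(2j+1)\pi}{2q}$, so that $\pi(\varphi+j/q)=\omega_j-\beta\in[0,\pi)$. The $j$th term of $q\Phi(\varphi,F_0(\varphi))$ equals
\begin{align}
\frac{2\sin(\omega_j-\beta)\,|\cos\omega_j|}{\cos\beta}=|\sin2\omega_j|-2\tan\beta\,\cos\omega_j|\cos\omega_j|.\nonumber
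\end{align}
The last terms cancel under $\omega_j\mapsto\pi-\omega_j$. Hence
\begin{align}\label{ident}
\Phi(\varphi,F_0(\varphi))=A(k),\qquad\varphi\in\R.
\end{align}
The function $\Phi$ is convex in $F$, and Lipschitz in $\varphi$ uniformly for bounded $F$. By Jensen's inequality, a sufficiently fine mollification $F_1$ of $F_0$ satisfies $\Phi(\varphi,F_1(\varphi))\leq A(k)+\varepsilon$. Take $\Psi$ with $\Psi'=\pi F_1$, and note that the numbers $jk$ run through the fractions $j/q$ modulo $1$.
\end{proof}

In the next two statements we fix $a,B>0$ and integers $n_1\geq1$, $m\geq0$. We denote by $\mathcal W$ the class of real sequences with $|W(t)|\leq B$ for all $t\geq1$ and $|W(t)|\leq a/t$ for $t\geq n_1$.

\begin{proposition}\label{growth}
Let $E_*\in(-2,2)$ and $\gamma>a/\CC(E_*)$. There is $C$ such that
\begin{align}\label{gr}
\|T_{m,n}\|^2\leq Cn^\gamma,\qquad n>m,\ W\in\mathcal W,
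\end{align}
at $E=E_*$. If $E_*$ is irrational, then \eqref{gr} holds uniformly on a compact neighborhood $I$ of $E_*$.
\end{proposition}
\begin{proof}
Finitely many initial factors only affect $C$. In the rational case take $\Psi$ and $G$ from Lemma \ref{corrector}. In the irrational case take $\Psi=0$ and $G(\theta)=\sin2\pi\theta$. By \eqref{rad}, \eqref{ang} and the periodicity of $\Psi$, the increment of $\ln R^2+\Psi(\theta)$ at step $t$ is
\begin{align}
-\frac{W(t)}{\sin\pi k}G(\theta(t))+O(t^{-2}).\nonumber
\end{align}
Apply Lemma \ref{block} to $|G|$, using Lemma \ref{corrector} or \eqref{equi} with a small $\varepsilon$. Since $\Psi$ is bounded, every real solution obeys $R(n+1)^2\leq Cn^\gamma R(m+1)^2$.
\end{proof}

\begin{lemma}\label{Lp}
Suppose that \eqref{gr} holds on a compact interval $I\subset(-2,2)$ with $0<\gamma<1$. Then for $1<r<1/\gamma$,
\begin{align}
\sup_{W\in\mathcal W}\ \sup_{n>m}\int_I\|T_{m,n}(E)\|^{2r}\,dE<\infty.\nonumber
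\end{align}
\end{lemma}
\begin{proof}
We use the trace formula of \cite{DeiftKillip,KillipSimon}. Let $\max(m,n_1)<\ell<n$, and let $\tilde W$ equal $W$ on $(\ell,n]$ and zero elsewhere on $\Z$. Let
\begin{align}
D(z)=\det\big(1+\tilde W(\Delta_\Z-z-z^{-1})^{-1}\big)\nonumber
\end{align}
be the perturbation determinant. It is rational, with poles at most at $\pm1$, and its zeros $\zeta$ in the unit disk are real. Its reciprocal on the unit circle is the transmission coefficient of $\tilde W$. Hence for $E\in I$,
\begin{align}\label{transm}
|D(e^{i\pi k})|\geq1,\qquad \|T_{\ell,n}(E)\|\leq C|D(e^{i\pi k})|.
\end{align}
The free resolvent has kernel $-z^{|s-t|+1}/(1-z^2)$, so
\begin{align}
\ln D(z)=-z\sum\tilde W(t)-\tfrac12z^2\sum\tilde W(t)^2+O(z^3).\nonumber
\end{align}
Comparing the coefficients of $1$ and $z^2$ in the Poisson--Jensen formula gives
\begin{align}
2\int_0^1\ln|D(e^{i\pi k})|\sin^2\pi k\,dk=\frac14\sum_t\tilde W(t)^2-\sum_\zeta\Big(\frac{\zeta^{-2}-\zeta^2}4+\ln|\zeta|\Big).\nonumber
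\end{align}
Each term of the last sum is nonnegative, so the integral is $O(1/\ell)$. Therefore $|D|\leq2$ on $I$ outside a set of measure $O(1/\ell)$.

Since $T_{m,n}=T_{\ell,n}T_{m,\ell}$, \eqref{gr} and \eqref{transm} yield
\begin{align}
\big|\{E\in I:\|T_{m,n}(E)\|^2>C\ell^\gamma\}\big|\leq C/\ell.\nonumber
\end{align}
For $\ell\geq n$ this set is empty by \eqref{gr}. Thus $\|T_{m,n}\|^2$ is uniformly bounded in weak $L^{1/\gamma}(I)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{steer}
Let $a>0$ and let $I\subset(-2,2)$ be compact. There are integers $K\geq2$, $n_0$ and a constant $C$ with the following property. Given $E\in I$, $n\geq n_0$, $\theta(n)$ and $\varphi\in\R$, there is $s\in[-a,a]$ such that the potential $W(t)=s/t$, $n\leq t<Kn$, gives $\theta(Kn)=\varphi\pmod\Z$. Moreover $R(t)\leq CR(n)$ for $n\leq t\leq Kn$.
\end{lemma}
\begin{proof}
We have $\sin^2\pi\theta+\sin^2\pi(\theta+k)\geq1-|\cos\pi k|$. So Lemma \ref{block} with $\ell=2$ gives
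\begin{align}
\sum_{t=n}^{Kn-1}\frac{\sin^2\pi\theta(t)}t\geq c\ln K-C,\nonumber
\end{align}
with constants independent of $K$. By \eqref{ang}, the values of $\theta(Kn)$ for $s=a$ and $s=-a$ differ by more than $1$ once $K$ is large. The first claim follows by continuity in $s$, and the second from \eqref{rad}.
\end{proof}

\section{Averaging over Rays}\label{sec3}

Fix $x\neq o$ and let $m=|x|-1$. Put $\xi_m=x^-$ and $\xi_{m+1}=x$. For $n>m$, let $\xi_{n+1}$ be a uniformly chosen child of $\xi_n$. Denote by $T^\xi_{m,n}$ the transfer matrix of the potential $W(t)=V(\xi_t)$. For a complex function $u$ on $\T_x\cup\{x^-\}$, set
\begin{align}
f(n)=b^{(n-m-1)/2}u(\xi_n),\qquad Y_n=\begin{pmatrix}f(n+1)\\f(n)\end{pmatrix}.\nonumber
\end{align}
The vector $Y_m$ is not random, and
\begin{align}\label{mass}
\EE|f(n)|^2=\sum_{y\in\T_x,\ |y|=n}|u(y)|^2,\qquad n>m.
\end{align}

\begin{lemma}\label{ray}
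Let $E$ be real, and suppose that $(Hu)(y)=Eu(y)$ for all $y\in\T_x$. Then $\EE\im\big(\overline{f(n)}f(n+1)\big)$ does not depend on $n\geq m$, and
\begin{align}\label{CS}
|Y_m|^2\leq\EE\|T^\xi_{m,n}\|^2\cdot\EE|Y_n|^2,\qquad n>m.
\end{align}
\end{lemma}
\begin{proof}
The equation at $\xi_n$, multiplied by $b^{(n-m-1)/2}$, reads
\begin{align}
\EE[f(n+1)\mid\xi_n]+f(n-1)+V(\xi_n)f(n)=Ef(n).\nonumber
\end{align}
Multiplying by $\overline{f(n)}$ and taking the expectation of the imaginary part proves the first claim.

The equation also says that $\EE[Y_n\mid\xi_n]=S_nY_{n-1}$. The vertex $\xi_n$ determines all of $S_{m+1},\dots,S_n$, so induction gives
\begin{align}
Y_m=\EE\big[(T^\xi_{m,n})^{-1}Y_n\big].\nonumber
\end{align}
A $2\times2$ matrix of determinant $1$ has the same norm as its inverse. Hence \eqref{CS} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{density}
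Let $L>m$, and suppose that $V(y)=0$ for $|y|>L$. Then the spectral measure of $H$ at the vertex $x^-$ is absolutely continuous on $(-2,2)$, and its density is at most
\begin{align}
\frac{2b}{\pi\sin\pi k}\,\EE\|T^\xi_{m,L}(E)\|^2.\nonumber
\end{align}
\end{lemma}
\begin{proof}
For $y\in\T_x$ and $\im z>0$, let $g_y(z)=\langle\delta_y,(H_y-z)^{-1}\delta_y\rangle$. The Schur complement formula gives
\begin{align}\label{rec}
\frac1{g_y}=V(y)-z-\frac1b\sum_{y':\,y'^-=y}g_{y'}.
\end{align}
For $|y|>L$, the function $g_y$ extends continuously to $(-2,2)$ with value $-e^{-i\pi k}$. By \eqref{rec}, every $g_y$ extends continuously to $(-2,2)$ and has positive imaginary part there.

The same formula at $x^-$ involves one Herglotz function for each neighbor of $x^-$. Keeping only the term of $x$, we get
\begin{align}
|\langle\delta_{x^-},(H-z)^{-1}\delta_{x^-}\rangle|\leq\frac b{\im g_x(z)}.\nonumber
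\end{align}
So the spectral measure is absolutely continuous on $(-2,2)$, with density at most $b/(\pi\im g_x(E))$.

Define $u(x^-)=\sqrt b$ and $u(y)=-b^{-1/2}g_y(E)u(y^-)$ for $y\in\T_x$. By \eqref{rec}, $u$ satisfies the hypothesis of Lemma \ref{ray}. We have $f(m)=1$, $f(m+1)=-g_x$ and $f(L+1)=e^{-i\pi k}f(L)$. The first claim of Lemma \ref{ray} gives $\im g_x=\sin\pi k\ \EE|f(L)|^2$. Then \eqref{CS} becomes
\begin{align}
1\leq\EE\|T^\xi_{m,L}\|^2\cdot\frac{2\im g_x(E)}{\sin\pi k},\nonumber
\end{align}
which finishes the proof.
\end{proof}

\section{The Sharp Bounds}\label{sec4}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
Let $E_*\in(-2,2)$ satisfy $\CC(E_*)>a$. Choose $a'\in(a,\CC(E_*))$ and $\gamma\in(a'/\CC(E_*),1)$. The restrictions of $V$ to all rays, together with their truncations, belong to one class $\mathcal W$ with constant $a'$.

\textbf{Part (i).} Suppose that $Hu=E_*u$ with $0\neq u\in\ell^2(\T)$. Choose $x\neq o$ with $(u(x),u(x^-))\neq0$. By \eqref{CS} and Proposition \ref{growth}, $\EE|Y_n|^2\geq cn^{-\gamma}$ for all $n>m$. By \eqref{mass}, $\sum_{n>m}\EE|Y_n|^2\leq2\|u\|^2$. These two facts are incompatible, since $\gamma<1$.

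\textbf{Part (ii).} Let $E_*\in(-2,2)\setminus\Sigma_a$ be irrational, so that $\CC(E_*)=\frac\pi2\sin\pi k>a$. Fix a vertex $v$ and a child $x$ of $v$. Let $I$ be given by Proposition \ref{growth}, and fix $1<r<1/\gamma$. Let $\mu$ be the spectral measure of $H$ at $v$, and let $\mu_L$ be that of $\Delta+V\mathbf 1_{\{|y|\leq L\}}$.

By Lemma \ref{density}, Jensen's inequality and Lemma \ref{Lp},
\begin{align}
\int_I\Big(\frac{d\mu_L}{dE}\Big)^rdE\leq C\,\EE\int_I\|T^\xi_{m,L}(E)\|^{2r}dE\leq C\nonumber
\end{align}
uniformly in $L>m$. The measures $\mu_L$ converge weakly to $\mu$. Hence $\mu$ has an $L^r$ density on the interior of $I$; this is the argument of Last and Simon \cite{LastSimon}.

It follows that the singular part of $\mu$ on $(-2,2)\setminus\Sigma_a$ is carried by the countable set of rational energies, so it has no continuous part. The vertex $v$ was arbitrary, and the spectrum outside $[-2,2]$ is discrete because $V$ is compact. Therefore $\sigma_{\rm sc}(H)\subset\Sigma_a$.
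\end{proof}

\section{Preparations for the Constructions}\label{sec5}

We work with a reduced model of a subtree. A \emph{skeleton} $G$ is a rooted tree, finite or infinite, in which each vertex has at most two children. It comes with the following data:
\begin{itemize}
\item levels $|v|\in\mathbb N$, which increase by one from parent to child;
\item a real potential $W$;
\item edge weights, equal to $1$ on the edge to an only child, and to $\beta_1=\sqrt{1/b}$ and $\beta_2=\sqrt{(b-1)/b}$ on the edges to a pair of children.
\end{itemize}
Let $J_G$ be the weighted adjacency operator of $G$ plus $W$.

\begin{lemma}\label{lift}
Let $G$ be a skeleton without leaves, with bounded potential and with root at level $|x|$. There is a level-preserving map $\Pi:\T_x\to G$ such that, for $V=W\circ\Pi$, the operator $J_G$ is unitarily equivalent to the restriction of $H_x$ to a reducing subspace.
\end{lemma}
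\begin{proof}
Send $x$ to the root and continue by induction. If $\Pi y$ has one child, send all children of $y$ to it. If it has two, send one child of $y$ to the first and the other $b-1$ to the second. Let $N(v)$ be the number of preimages of $v$, and define the isometry $(Uh)(y)=h(\Pi y)/\sqrt{N(\Pi y)}$. A child $v'$ of $v$ that receives $d$ children of each preimage of $v$ has $N(v')=dN(v)$, and its edge has weight $\sqrt{d/b}$. This gives $H_xU=UJ_G$.
\end{proof}

From here to the end of Section \ref{sec6}, we fix $a>0$ and an irrational energy $E_*$ with $\CC(E_*)<a$. All skeletons will satisfy $|W(v)|\leq a/|v|$.

\begin{lemma}\label{path}
There are an arbitrarily small compact neighborhood $I$ of $E_*$ and constants $n_0$, $C_1\geq1$ with the following property. Let $E\in I$, $n\geq n_0$, $M\geq n$ and $\varepsilon>0$, and let $F\subset\R\setminus\{E\}$ be finite. Then there is a path $P=\{n+1,\dots,L-1\}$, carrying a potential with $|W(t)|<a/t$, such that
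\begin{enumerate}
\item[(a)] $E$ is an eigenvalue of $J_P$, and its eigenvector $f$ with $f(n+1)=1$ obeys
\begin{align}
C_1^{-1}M<\|f\|^2<C_1M,\qquad Lf(L-1)^2<\varepsilon;\nonumber
\end{align}
\item[(b)] no point of $F$ is an eigenvalue of $J_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $a'\in(\CC(E_*),a)$. Since $E_*\neq0$, we may assume that $0\notin I$ and that $a/n_0<|E|$ on $I$. Let $f$ solve \eqref{half} with $f(n)=0$ and $f(n+1)=1$, where $W$ is chosen in three stretches.

Put $N=\lceil3M\rceil$ and $W=0$ on $(n,N)$. Then $R=1$ on $(n,N]$, so this stretch contributes an amount comparable to $M$ to $\|f\|^2$.

On $[N,N')$, set
\begin{align}
W(t)=\frac{a'}t\operatorname{sgn}\sin2\pi\theta(t).\nonumber
\end{align}
This is a valid recursive definition, because $\theta(t)$ depends only on earlier values of $W$. If $I$ is small, then \eqref{rad}, \eqref{equi} and Lemma \ref{block} give $R(t)^2\leq C(N/t)^\gamma$ on $[N,N']$, with $\gamma>1$ independent of $E\in I$.

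On $[N',L)$ with $L=KN'$, apply Lemma \ref{steer} with the constant $a'$ to obtain $\theta(L)\in\Z$, that is, $f(L)=0$. The last two stretches contribute at most $CN$ to $\|f\|^2$. Also $Lf(L-1)^2\leq CN^\gamma (N')^{1-\gamma}$. So (a) holds for large $N'$.

To obtain (b), we perturb the two values $s=W(L-1)$ and $s'=W(L-2)$. Let $f_\lambda$ be the solution at energy $\lambda$ with the same initial data. The numbers $p_\lambda=f_\lambda(L-2)$ and $q_\lambda=f_\lambda(L-3)$ do not depend on $s,s'$ and are not both zero. We have
\begin{align}
f_\lambda(L)=(\lambda-s)\big((\lambda-s')p_\lambda-q_\lambda\big)-p_\lambda.\nonumber
\end{align}
Since $f_E(L)=0$ and $s\neq E$, we get $p_E\neq0$. So $E$ remains an eigenvalue along the curve
\begin{align}
s'=E-\frac{q_E}{p_E}-\frac1{E-s}.\nonumber
\end{align}
On this curve, $f_\lambda(L)$ is a rational function of $s$, and it is not identically zero for $\lambda\neq E$. Indeed, it has a pole at $s=E$ if $p_\lambda\neq0$, and it equals $(s-\lambda)q_\lambda$ if $p_\lambda=0$. An arbitrarily small move along the curve therefore gives (b), and it preserves all the strict inequalities.
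\end{proof}

Let $G$ be a finite skeleton and $e$ a leaf. To \emph{attach a fork} at $e$ is to give $e$ an only child $y$, and to give $y$ two children $z_1,z_2$ at which two finite paths $P_1,P_2$ begin. We call $y$ the center of the fork.

\begin{lemma}\label{fork}
Let $G'$ be obtained from $G$ by attaching forks at some of its leaves, and give all their centers the same potential $\tau$. Let $\lambda\in\R$. For all but finitely many $\tau$, the space $\ker(J_{G'}-\lambda)$ consists exactly of the vectors $u$ with the following properties: $u$ vanishes at these centers, $u|_G\in\ker(J_G-\lambda)$, and at each new fork
\begin{align}\label{kirch}
u|_{P_i}\in\ker(J_{P_i}-\lambda)\quad(i=1,2),\qquad u(e)+\beta_1u(z_1)+\beta_2u(z_2)=0.
\end{align}
\end{lemma}
\begin{proof}
For a vector vanishing at the centers, the other conditions are just the eigenvalue equation. Let $Q$ be the projection onto the centers. If $u$ and $u'$ are eigenvectors at $\lambda$ for the parameters $\tau\neq\tau'$, then symmetry gives $(\tau-\tau')\langle Qu,Qu'\rangle=0$. Since $Q$ has finite rank, an eigenvector with $Qu\neq0$ exists for only finitely many $\tau$.
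\end{proof}

Below, $\tau$ is always taken small and such that Lemma \ref{fork} applies to each of the finitely many energies under consideration.

\section{Separation and Splitting of Eigenvalues}\label{sec6}

Let $I,n_0,C_1$ be given by Lemma \ref{path}, and put $C_0=bC_1$. For a real vector $u$ on a finite skeleton, define
\begin{align}
\mathcal D(u)=\sum_{e\text{ a leaf}}(|e|+1)\,u(e)^2.\nonumber
\end{align}
A \emph{configuration of order $s$} is a finite skeleton $G$, with root $\rho$ at a level above $n_0$, together with distinct simple eigenvalues $E_1,\dots,E_s$ of $J_G$ in the interior of $I$. We require that their real unit eigenvectors $\psi_1,\dots,\psi_s$ satisfy two conditions:
\begin{itemize}
\item the \emph{weights} $w_j=\psi_j(\rho)^2$ are positive;
\item at each leaf at most two of the $\psi_j$ are nonzero.
\end{itemize}
The configuration is \emph{separated} if at most one $\psi_j$ is nonzero at each leaf. Its \emph{defect} is $\max_j\mathcal D(\psi_j)$. An \emph{extension} is a configuration on a larger skeleton with the same root, which keeps the potential on $G$ and the energies $E_1,\dots,E_s$.

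\begin{lemma}\label{separate}
Let a configuration of order $s$ have defect $D$, and let $\varepsilon>0$. It has a separated extension of order $s$, with defect at most $\varepsilon$, in which no leaf of $G$ remains a leaf. The new weights satisfy
\begin{align}
\frac{w_j}{1+C_0D}\leq w_j'\leq w_j.\nonumber
\end{align}
\end{lemma}
\begin{proof}
Attach a fork at every leaf $e$. Assign the indices $j$ with $\psi_j(e)\neq0$ to different paths of this fork. Construct a path assigned to $j$ by Lemma \ref{path}, with
\begin{align}
E=E_j,\qquad n=M=|e|+1,\qquad F=\{E_i:i\neq j\}.\nonumber
\end{align}
For an unassigned path, use any $E\in I$ outside $F=\{E_1,\dots,E_s\}$.

By Lemma \ref{fork}, an eigenvector at $E_j$ is determined by its restriction to $G$, so $E_j$ remains simple. Its eigenvector $\tilde\psi_j$ equals $\psi_j$ on $G$. It equals $-\beta_i^{-1}\psi_j(e)f$ on a path $P_i$ assigned to $j$ at the leaf $e$, and it vanishes elsewhere. Hence the extension is separated.

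Since $\beta_i^{-2}\leq b$, we have $1\leq\|\tilde\psi_j\|^2\leq1+C_0D$. Using Lemma \ref{path} with $\varepsilon/b$ in place of $\varepsilon$, we also get $\mathcal D(\tilde\psi_j)\leq\varepsilon$. It remains to normalize.
\end{proof}

\begin{lemma}\label{split}
Let $\kappa=1/(2+2C_0)$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. Consider a separated configuration of order $s$ with defect at most $\delta$, an index $j$, and a number $r>0$. Then there is an extension of order $s+1$, with defect at most $\varepsilon$, such that $|E_{s+1}-E_j|<r$, $w_i'=w_i$ for $i\neq j$, $i\leq s$, and
\begin{align}\label{weights}
w_j',\,w_{s+1}'\leq(1-\kappa)w_j,\qquad|w_j'+w_{s+1}'-w_j|\leq\varepsilon w_j.
\end{align}
\end{lemma}
\begin{proof}
An eigenvector that vanishes at all leaves vanishes identically, as one sees by working toward the root. So there is a leaf $e$ with $c=\psi_j(e)\neq0$. Put $n=|e|+1$. Then $nc^2\leq\delta$, and we may assume $\delta\leq1$.

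Attach a fork at $e$, and call the new skeleton $G'$. Construct both paths by Lemma \ref{path} with $E=E_j$ and $F=\{E_i:i\neq j\}$. Take $M=n$ for $P_1$ and $M=c^{-2}\geq n$ for $P_2$. Let $f_1,f_2$ be the corresponding eigenvectors, and put $h_i=-c\beta_i^{-1}f_i$. We regard $h_1,h_2$ and the $\psi_i$ as vectors on $G'$ by extending them by zero. Then
\begin{align}\label{hs}
\|h_1\|^2\leq C_0\delta,\qquad t:=\|h_2\|^2\in[C_0^{-1},C_0],
\end{align}
and we can arrange that $\mathcal D(h_1),\mathcal D(h_2)\leq\delta$.

For $i\neq j$ we have $\psi_i(e)=0$. By Lemma \ref{fork}, $E_i$ is still simple, with eigenvector $\psi_i$. The eigenspace at $E_j$ is two-dimensional and is spanned by $\psi_j+h_1$ and $\psi_j+h_2$. It has the orthogonal basis
\begin{align}
\phi=\psi_j+h_2,\qquad\chi=t\psi_j+(1+t)h_1-h_2,\nonumber
\end{align}
with $\|\phi\|^2=1+t$ and $\|\chi\|^2=t(1+t)+(1+t)^2\|h_1\|^2$. Therefore
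\begin{align}\label{rootw}
\frac{\phi(\rho)^2}{\|\phi\|^2}=\frac{w_j}{1+t},\qquad
\Big(\frac t{1+t}-C_0\delta\Big)w_j\leq\frac{\chi(\rho)^2}{\|\chi\|^2}\leq\frac t{1+t}\,w_j,
\end{align}
where $\chi(\rho)\neq0$. Likewise,
\begin{align}\label{defs}
\frac{\mathcal D(\phi)}{\|\phi\|^2}\leq2\delta,\qquad\frac{\mathcal D(\chi)}{\|\chi\|^2}\leq2(1+C_0)\delta.
\end{align}

Now add a small $\eta\neq0$ to the potential at $z_1$. The vectors $\phi$ and $\psi_i$, $i\neq j$, vanish at $z_1$, so they remain eigenvectors with the same eigenvalues. The subspace $\phi^\perp$ is invariant, and at $\eta=0$ the eigenvalue $E_j$ is simple on it. Since $\chi(z_1)\neq0$, this eigenvalue moves to
\begin{align}
E_{s+1}=E_j+\eta\,\frac{\chi(z_1)^2}{\|\chi\|^2}+O(\eta^2)\neq E_j.\nonumber
\end{align}
Its unit eigenvector $\psi_{s+1}$, with a suitable sign, tends to $\chi/\|\chi\|$ as $\eta\to0$. For small $\eta$, the numbers $E_1,\dots,E_{s+1}$ are distinct simple eigenvalues in the interior of $I$, and the bound on $W$ is preserved.

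At each leaf of $G'$, at most one of the vectors $\phi$ and $\psi_i$, $i\neq j$, $i\leq s$, is nonzero. With $\psi_{s+1}$ there are at most two, so we have a configuration. Choose first $\delta$, depending only on $\varepsilon$ and $C_0$, and then $\eta$ small. The remaining claims follow from \eqref{hs}--\eqref{defs}.
\end{proof}

\begin{proposition}\label{sc}
Let $U$ be a neighborhood of $E_*$. For every vertex $x$ with $|x|$ large enough, there is a potential on $\T_x$ with $|V(y)|\leq a/|y|$ such that $\sigma_{\rm sc}(H_x)\cap U\neq\emptyset$.
\end{proposition}
\begin{proof}
Take $I\subset U$ and $|x|>n_0$. We construct configurations $G_1\subset G_2\subset\cdots$ with root at level $|x|$, such that $G_s$ has order $s$ and defect at most $2^{-s}/C_0$. For $G_1$ we take a path from Lemma \ref{path} with $E=E_*$.

Suppose that $G_s$ is given. Let $d_s$ be the least distance between two of its energies, with $d_1=1$. Choose
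\begin{align}
0<r_s\leq\min\{4^{-s},\ r_{s-1}/2,\ d_s/10\},\qquad r_0=1.\nonumber
\end{align}
Let $\delta$ correspond to $\varepsilon=2^{-s-1}/C_0$ in Lemma \ref{split}. Apply Lemma \ref{separate} to reduce the defect to at most $\delta$. Then apply Lemma \ref{split}, with $r=r_s$, to an index $j$ whose weight in $G_s$ is largest. This defines $G_{s+1}$. We call $E_j$ and $E_{s+1}$ the successors of $E_j$. Every other energy is its own successor.

In passing from $G_s$ to $G_{s+1}$, each unsplit weight is multiplied by a factor in $[1-2^{-s},1]$. The weight $w_j$ is replaced by two weights, each at most $(1-\kappa)w_j$, whose sum lies between $(1-2^{-s})^2w_j$ and $(1+2^{-s})w_j$. Let $\nu_s=\sum_iw_i\delta_{E_i}$ be the measure formed from the weights of $G_s$. We draw three conclusions.

First, the total mass of $\nu_s$ is bounded below by a positive constant.

Second, the largest weight $\omega_s$ of $G_s$ tends to zero. Indeed, $\omega_s$ is nonincreasing, and a weight produced by $g$ successive splittings is at most $(1-\kappa)^g$. If $\omega_s$ were bounded below, only finitely many splittings could take place.

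Third, all later successors of an energy $E_i$ of $G_s$ lie within $2r_s$ of $E_i$. At every later stage their total weight is at most $\omega_s\prod_{l\geq1}(1+2^{-l})\leq3\omega_s$. Successors of the other energies of $G_s$ stay at distance at least $8r_s$ from $E_i$.

Let $\nu$ be a weak limit point of $(\nu_s)$. It is a nonzero measure on $I$. For every $s$, it is supported in $s$ closed intervals of length $4r_s$, each of $\nu$-measure at most $3\omega_s$. Since $4sr_s\to0$ and $\omega_s\to0$, the measure $\nu$ is singular and has no atoms.

The union $G$ of the $G_s$ is a skeleton without leaves. Let $\mu_s$ and $\mu$ be the spectral measures of $J_{G_s}$ and $J_G$ at the root. Every leaf is continued at every step, so each moment of $\mu_s$ eventually equals that of $\mu$. The operators are uniformly bounded, and thus $\mu_s\to\mu$ weakly. From $\nu_s\leq\mu_s$ we obtain $\nu\leq\mu$. So $J_G$ has singular continuous spectrum in $I$, and by Lemma \ref{lift} so does $H_x$.
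\end{proof}

\section{Optimality of the Bounds}\label{sec7}

For eigenvalues we use the following result, which includes the case of equality in the threshold.

\begin{theorem}[{\cite[Theorem 1.4]{CLL}}]\label{critical}
For every $E\in(-2,2)$ there is a real sequence $W$ with $\limsup_{n\to\infty}n|W(n)|=\CC(E)$ for which \eqref{half} has a nonzero real solution in $\ell^2(\mathbb N)$.
\end{theorem}

\begin{lemma}\label{pp}
Let $a>0$, $E\in\mathcal P_a$ and $\varepsilon>0$. For every vertex $x$ with $|x|$ large enough, there is a potential on $\T_x$ such that $E$ is an eigenvalue of $H_x$, and
\begin{align}
\sup_{y\in\T_x}|y|\,|V(y)|\leq a+\varepsilon,\qquad\limsup_{|y|\to\infty}|y|\,|V(y)|\leq a.\nonumber
\end{align}
\end{lemma}
\begin{proof}
Let $W$ and its $\ell^2$ solution $f$ be given by Theorem \ref{critical}, and put $n=|x|$. Start a solution with the values $0$ and $1$ at the sites $n-1$ and $n$. By Lemma \ref{steer}, we can redefine $W$ on $[n,Kn)$, with $|W(t)|\leq a/t$ there, so that this solution has the same Pr\"ufer angle as $f$ at $Kn$, modulo $1$. From there on it is a multiple of $f$. So $E$ is an eigenvalue of the infinite path $\{n,n+1,\dots\}$. The bounds on the potential hold for large $n$, and Lemma \ref{lift} finishes the proof.
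\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
Fix a ray $o=\rho_0,\rho_1,\rho_2,\dots$. For $n\geq2$, let $v_n\neq\rho_n$ be a child of $\rho_{n-1}$, and let $x_n,x_n'$ be two children of $v_n$. The subtrees $\T_{v_n}$ are pairwise disjoint.

We always give $\T_{x_n'}$ a copy of the potential on $\T_{x_n}$. Consider the functions that are supported on these two subtrees and are odd under their exchange. They form a reducing subspace for $H$, because their contributions at $v_n$ cancel. On this subspace $H$ is unitarily equivalent to $H_{x_n}$.

Let $O=\{E\in(-2,2):\frac\pi2\sin\pi k<a\}$. This set is open, and its closure is $\Sigma_a$. List in one sequence all points of $S$ and all open intervals with rational endpoints that meet $O$. Choose levels $2<n_1<n_2<\cdots$, each large enough for the corresponding step below.
\begin{itemize}
\item If the $i$th item is a point $E\in S$, define $V$ on $\T_{x_{n_i}}$ by Lemma \ref{pp} with $\varepsilon=1/i$.
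\item If it is an interval $U$, choose an irrational energy $E_*\in U\cap O$. Then $\CC(E_*)<a$, and we define $V$ on $\T_{x_{n_i}}$ by Proposition \ref{sc}.
\end{itemize}
Outside these subtrees and their copies, put $V=0$. Then $a(V)\leq a$.

Every point of $S$ is an eigenvalue of $H$. The closed set $\sigma_{\rm sc}(H)$ meets every interval in the list, so it contains $\Sigma_a$. By Theorem \ref{main1} it equals $\Sigma_a$. Finally, $V=0$ on $\T_{x_2}$ and $\T_{x_2'}$, which gives $[-2,2]\subset\sigma_{\rm ac}(H)$. The reverse inclusion holds because $V$ is compact.
\end{proof}

\end{document}
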